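\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\eps}{\epsilon}
\newcommand{\xset}{\mathcal{X}}
\newcommand{\maxff}{\textup{\textsc{Max-FF}}}
\newcommand{\minff}{\textup{\textsc{Min-FF}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}

\title{The Approximability of the Firefighter Problem\\ on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the firefighter problem, a fire starts at a vertex of a graph and advances by one edge per time step. One vertex may be protected in each step, and the aim is to save as many vertices as possible. The problem has a PTAS on trees and is $n^{1-\eps}$-hard to approximate in general. Chalermsook and Vaz conjectured in 2016 that it has a constant-factor approximation on graphs of bounded treewidth.

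We determine for which treewidths this is true. The problem has a PTAS at treewidth two. At treewidth three it has a constant-factor approximation, but beating $6/7$ is NP-hard. At treewidth four it is already $n^{1-\eps}$-hard, so the conjecture fails unless $\mathrm{P}=\mathrm{NP}$.

The hardness disappears with very little extra help. For every fixed treewidth $w\ge2$, a total of $w-2$ additional protections lets us save a $(1-\eps)$ fraction of the optimum in polynomial time. Working $1+\eps$ times faster lets us match the optimum. The latter result gives an optimal $2$-approximation and an asymptotic PTAS for minimizing the number of firefighters on graphs of bounded treewidth. These guarantees were previously known for trees.
\end{abstract}

\section{Introduction}

Hartnell~\cite{Har95} proposed the following model for containing a fire or an epidemic. A source vertex $s$ of an $n$-vertex graph $G$ burns at time $0$. In each later step we first pick some unburnt vertices, which are protected from then on. The fire then moves to every unprotected neighbor of a burning vertex. A vertex that never burns is saved.

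Two optimization problems arise. In \maxff{} we make one pick per step and maximize the number of saved vertices. In \minff{}, also called resource minimization for fire containment, we must save a given set $\xset$ of terminals, and we minimize the number $b$ of picks per step.

Both are well understood on trees. There \maxff{} is NP-hard~\cite{FKMR07}, and Adjiashvili, Baggio and Zenklusen~\cite{ABZ} gave a PTAS. For \minff{} on trees, a ratio below $2$ is NP-hard~\cite{KM10}, and Blauth, N\"obel and Zenklusen~\cite{BNZ} recently gave a $2$-approximation and an asymptotic PTAS. On general graphs, Anshelevich et al.~\cite{ACHS12} showed that \maxff{} is $n^{1-\eps}$-hard to approximate and that \minff{} has an $O(\sqrt n)$-approximation.

Chalermsook and Vaz~\cite{CV16} asked for a class beyond trees on which \maxff{} has a constant-factor approximation, and conjectured that bounded treewidth suffices. The algorithms for trees depend on two properties that fail as soon as the graph has cycles.
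\begin{itemize}
\item (Coverage) In a tree, each pick saves a subtree by itself. With cycles, a region may be saved only by many picks together, and omitting one of them can lose all of it.
\item (Deadlines) In a tree, a vertex has to be picked by a time equal to its depth. With cycles, picks can delay the fire, so the deadlines depend on the solution.
\end{itemize}

\subsection{Our Contributions}

Our main result classifies \maxff{} for every bound on the treewidth.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be any constant.
\begin{enumerate}
\item[(i)] On graphs of treewidth at most $2$, \maxff{} has a PTAS.
\item[(ii)] On graphs of treewidth at most $3$, \maxff{} has a constant-factor approximation, and a $(6/7+\eps)$-approximation is NP-hard.
\item[(iii)] On graphs of treewidth at most $4$, it is NP-hard to approximate \maxff{} within a factor $n^{1-\eps}$.
\end{enumerate}
\end{theorem}

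Thus, unless $\mathrm P=\mathrm{NP}$, the conjecture of Chalermsook and Vaz holds exactly up to treewidth three. Part~(i) extends the PTAS of~\cite{ABZ} to a class containing all outerplanar and series-parallel graphs. The ratio that our algorithm achieves in part~(ii) is a very small constant.

In contrast, \minff{} is as approximable at every fixed treewidth as it is on trees.

\begin{theorem}\label{thm:speed}
Given a graph of treewidth at most $w$, a source, a terminal set, an integer $b\ge1$ and $\eps\in(0,1]$, one can find in time $n^{O(w+\eps^{-1}\log(2/\eps))}$ a strategy that makes at most $(1+\eps)bt$ picks in the first $t$ steps, for all $t$, and saves at least as many terminals as any strategy with $b$ picks per step.

In particular, for a \minff{} instance with optimum $b^*$, one can find a solution with budget $\lceil(1+\eps)b^*\rceil$ in this time.
\end{theorem}

This is an asymptotic PTAS. For $\eps=1$ it is a $2$-approximation, which is optimal by~\cite{KM10}. The best published ratio we know of for bounded treewidth is the general $O(\sqrt n)$ bound. If an $\eps$ fraction of the value may be lost, then constantly many extra picks can replace the extra speed.

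\begin{theorem}\label{thm:bonus}
For fixed $w\ge2$ and $\eps>0$, there is a polynomial-time algorithm for graphs of treewidth at most $w$ that makes at most $w-2$ additional picks in the first step and saves at least $1-\eps$ times the optimum of \maxff.
\end{theorem}

Theorem~\ref{thm:main}(i) is the case $w=2$.

The three cases of Theorem~\ref{thm:main} differ in whether the firefighter can get ahead of the fire. To do so, it skips some picks of an optimal strategy and spends them on sealing off the region that it thereby abandons. At treewidth two this costs an $\eps$ fraction of the value, and at treewidth three it retains a constant fraction. At treewidth four it can be impossible, while the firefighter still has enough choices to encode satisfiability.

Once the firefighter is ahead, all but the first $O(\log n)$ budget constraints can be replaced by $O(\log n)$ approximate ones. We handle these by a dynamic program whose running time is single-exponential in the number of constraints.

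\head{Organization} Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:hard} proves the hardness results. Section~\ref{sec:speed} gives the dynamic program and proves Theorem~\ref{thm:speed}. Section~\ref{sec:max} proves Theorem~\ref{thm:bonus} and the algorithmic parts of Theorem~\ref{thm:main}.

\head{Related results} Before the PTAS, the best ratio for \maxff{} on trees was $1-1/e$~\cite{CVY08}, which equals the integrality gap of the standard LP~\cite{CV16}. Earlier ratios for \minff{} on trees include $O(\log^* n)$~\cite{CC10} and $12$~\cite{ABZ}. From~\cite{ABZ} we take the ideas of checking the budget at geometrically spaced times and of using the sparsity of extreme points. Cai et al.~\cite{CCVZ10} studied fires with a random source in graphs of bounded treewidth, and Chleb\'ikov\'a and Chopin~\cite{CC17} studied the exact problem at bounded pathwidth.

The labeling problem of Section~\ref{sec:speed} is a variant of one introduced by Dinitz, Kortsarz and Li~\cite{DKL}. They, and Bamas, Li and Rohwedder~\cite{BLR}, allow many packing constraints and violate them by a super-constant factor. For constantly many constraints, violation $1+\eps$ follows from classical rounding methods; see~\cite{PY00}. We need violation $1+\eps$ for logarithmically many.

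\section{Preliminaries}\label{sec:prelim}

We assume that $G=(V,E)$ is connected and $n\ge2$, since vertices outside the component of $s$ are always saved. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$. Logarithms are to base $2$.

A \emph{schedule} is a map $p:V\to\{1,2,\dots\}\cup\{\infty\}$ with $p(s)=\infty$. It picks $v$ at time $p(v)$, and picking a burning vertex has no effect. A walk $s=v_0,\dots,v_k$ is \emph{open} if $p(v_i)>i$ for all $i$. The \emph{burning time} $f_p(v)$ is the least length of an open walk to $v$, or $\infty$ if there is none. A shortest open walk is a path. We write $S_p=\{v:f_p(v)=\infty\}$ for the saved set and $\val(p)=|S_p|$.

The \emph{load} at a real time $t\ge0$ is $L_p(t)=|\{v:p(v)\le t\}|$. Moving a pick to an earlier time never hurts. Hence $b$ picks per step suffice for $p$ whenever $L_p(t)\le bt$ for all $t$. We call $p$ \emph{feasible} if $L_p(t)\le t$ for all $t$, and let $\opt$ be the largest value of a feasible schedule.

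\head{Certificates} A \emph{certificate} for $p$ is a map $g:V\to\{0,1,\dots\}\cup\{\infty\}$ with $g(s)=0$ and
\begin{equation}\label{eq:cert}
\min\{g(v),p(v)\}\le g(u)+1\qquad\text{for all ordered pairs $(u,v)$ of adjacent vertices.}
\end{equation}

\begin{proposition}\label{prop:cert}
The map $f_p$ is a certificate for $p$, and every certificate $g$ for $p$ satisfies $g\le f_p$.
\end{proposition}
\begin{proof}
If $p(v)>f_p(u)+1$, a shortest open walk to $u$ extends to its neighbor $v$. This gives the first statement. Along an open walk, $g(v_{i-1})\le i-1$ and $p(v_i)>i$ force $g(v_i)\le i$. This gives the second.
\end{proof}

In particular, cancelling the picks of vertices that burn loses nothing, because $f_p$ remains a certificate. After moving the other picks as early as possible, we see that some optimal schedule is \emph{plain}: it picks distinct vertices $u_1,\dots,u_m$ at times $1,\dots,m$, and all of them are saved.

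\head{Abandoning a region} The next lemma says when picks inside a region $A$ can be cancelled without harm outside $A$. Given $p$ and $D\subseteq A\subseteq V\setminus\{s\}$, define the \emph{deadline} of $y\in N(A)$ by
\[
\Delta(y)=\min\{\,p(u)+|E(P)| : u\in D,\ P\text{ is a $u$--$y$ path in }G[A\cup\{y\}]\,\},
\]
with $\min\emptyset=\infty$. Let $y^*$ be a vertex of $N(A)$ with the smallest burning time under $p$.

\begin{lemma}\label{lem:abandon}
Let $p'$ be a schedule with $p'\le p$ outside $D$, such that $\min\{f_p(y),p'(y)\}\le\Delta(y)$ for all $y\in N(A)\setminus\{y^*\}$. Then $S_p\setminus A\subseteq S_{p'}$.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_k$ be open for $p'$. We show by induction that $f_p(v_j)\le j$ whenever $v_j\notin A$. For $j>0$, let $i<j$ be the last index with $v_i\notin A$. If $p(v_l)>l$ for all $i<l\le j$, then appending $v_{i+1},\dots,v_j$ to a shortest $p$-open walk to $v_i$ proves the claim.

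Otherwise $p(v_l)\le l<p'(v_l)$ for some such $l$, so $v_l\in D$. Then $v_i,v_j\in N(A)$ and $\Delta(v_j)\le j$. If $v_j=y^*$, we have $f_p(v_j)\le f_p(v_i)\le i$. If not, the hypothesis and $p'(v_j)>j$ give $f_p(v_j)\le j$.
\end{proof}

\section{Hardness at Treewidth Three and Four}\label{sec:hard}

We reduce from \textsc{Monotone 3-SAT}, in which each clause has three positive or three negative literals, not necessarily distinct. This problem is NP-complete~\cite{Gold78}. We build a tree whose leaves can all be saved exactly when the formula is satisfiable, and place a large prize behind the leaves. Bounded treewidth forces the prize to lie behind a few \emph{hubs}. The tree must therefore keep the firefighter too busy ever to pick the hubs instead.

\head{Gadget} An \emph{arm of depth $t$ attached to $u$} is a new path from $u$ to a new leaf, its \emph{tip}, at distance $t$ from $s$. The vertex $u$ is not counted as part of the arm. Starting from $s$, we grow a tree $T$ in blocks $r=0,\dots,\rho-1$. Block $r$ consists of a \emph{guard}, which is an arm of depth $3r+3$ attached to $s$, and some \emph{main arms}.

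There are four kinds of blocks, created in the order below. In the first three, all main arms have depth $3r+2$, and the parent of the tip is called the \emph{carrier} of the arm.
\begin{itemize}
\item For each variable $x$, a block with two main arms attached to $s$. Their carriers are $[x]$ and $[\bar x]$.
\item For each clause $C$, a block with two main arms attached to $s$. Their carriers are $[C,1]'$ and $[C,2]'$.
\item For each clause $C$, a block with three main arms, attached to $[C,1]'$, $[C,2]'$ and $s$. Their carriers are $[C,1]$, $[C,2]$ and $[C,3]$, respectively.
\item For each clause $C$ and $i\in\{1,2,3\}$, a \emph{test block}. Let $z$ be the $i$-th literal of $C$. Attach an arm of depth $3r+1$ to each of $[C,i]$ and $[\bar z]$. Attach an arm of depth $3r+2$ to $[z]$ and to each $[C,j]$ with $j\ne i$.
\end{itemize}

\head{Construction} A \emph{branch} is a component of $T-s$. Each branch is a guard, or contains exactly one carrier of the form $[z]$ or $[C,i]$. We assign a set of new vertices, the hubs, to each branch, and join every tip to all hubs of its branch. Let $Z$ be a large integer.
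\begin{itemize}
\item The graph $G_3$ has seven disjoint pairs of hubs. They are assigned to the guards of even blocks, the guards of odd blocks, the branches of positive literals, those of negative literals, and those of the carriers $[C,i]$ for $i=1,2,3$. Each pair gets $Z$ new common neighbors, called prize vertices.
\item The graph $G_4$ has four hubs $h_1,\dots,h_4$ and $Z$ prize vertices adjacent to all four. Let $H_i$ be the set of hubs other than $h_i$. Guards and positive literals get $H_1$, and negative literals get $H_2$. The three branches of a positive clause get $H_2,H_3,H_4$, and those of a negative clause get $H_1,H_3,H_4$.
\end{itemize}

\begin{proposition}
For $w\in\{3,4\}$, the graph $G_w$ has treewidth at most $w$.
\end{proposition}
\begin{proof}
For $G_4$ use a central bag $\{s,h_1,\dots,h_4\}$. For $G_3$ use a path of seven central bags, each holding $s$ and one pair. A branch together with $s$ is a tree. Take a width-one decomposition of it, add the $w-1$ hubs of the branch to every bag, and join a bag containing $s$ to the appropriate central bag. Finally, attach one bag for each prize vertex and its neighbors.
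\end{proof}

\head{Analysis} Suppose that the formula is satisfiable. Choose the true literal of each variable and a true position in each clause. We let exactly one carrier burn in each block that has carriers, so that the chosen $[z]$ and $[C,i]$ burn. Then exactly two main arms of every block are attached to burning vertices.

In a block with carriers, pick the unwanted carrier of these two arms at time $3r+1$, and the tip of the other arm at time $3r+2$. In a test block, at most one of the two arms has depth $3r+1$, so both tips can be picked in time. Pick the tip of the guard at time $3r+3$. No tip burns, and all prize vertices are saved. The converse is the following lemma.

\begin{lemma}\label{lem:sound}
If a plain schedule on $G_3$ or $G_4$ saves every hub, then the formula is satisfiable.
\end{lemma}
\begin{proof}
The fire stays in $T$, so a vertex that burns does so at a time equal to its depth. We go through the blocks in order and \emph{select} one burning carrier in each block that has carriers. An arm is \emph{live} if it is attached to $s$ or to a selected carrier. Thus each block has a live guard and exactly two live main arms.

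A live arm is \emph{blocked} if one of its vertices is picked no later than its depth. Otherwise it \emph{escapes}. If an arm of depth $t$ escapes, its tip burns at time $t$, so all its hubs are picked by time $t+1$.

We show by induction on $r$ that all $3r+2$ live arms of depth at most $3r+2$ are blocked. We only need to consider the guard of block $r-1$, if $r>0$, and the two live main arms of block $r$.

In $G_3$, these arms and the guard of block $r$ have pairwise disjoint hub sets. If one of the arms under consideration escapes, then the live arms of depth at most $3r+2$ and their hubs use at least $3r+3$ picks by time $3r+3$. The guard of block $r$ needs either one further pick by time $3r+3$, or two by time $3r+4$. Both are impossible.

In $G_4$, if the guard of block $r-1$ escapes, we need $(3r-1)+3$ picks by time $3r+1$. So it is blocked. If a main arm of depth $3r+1$ escapes, we need $3r+3$ picks by time $3r+2$, which is also impossible. Now suppose that a main arm of depth $3r+2$ escapes. The other live main arm is either blocked, or has depth $3r+2$ and escapes. In the second case the two arms have different hub sets by construction, so all four hubs are picked. Either way we need $3r+4$ picks by time $3r+3$. This proves the induction step.

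It follows that the picks at times $1,\dots,3r$ lie in earlier blocks, and that the two live main arms of block $r$ are blocked at times $3r+1$ and $3r+2$. If the block has carriers, the carrier of the latter arm burns, and we select it. In a test block, the latter arm must have depth $3r+2$.

Set a literal $z$ true if $[z]$ is selected. If $[C,i]$ is selected, the test block of $(C,i)$ shows that the $i$-th literal of $C$ is true. So every clause is satisfied.
\end{proof}

Let $n_0\ge3\rho+2$ be the number of vertices other than prize vertices. If the formula is unsatisfiable, some hub burns under an optimal plain schedule. The first one does so by time $3\rho+1$, so at most $3\rho+2$ of its prize neighbors are saved. It is therefore NP-hard to distinguish $\opt\ge7Z$ from $\opt\le6Z+2n_0$ on $G_3$, and $\opt\ge Z$ from $\opt\le2n_0$ on $G_4$. Taking $Z=\lceil n_0/\eps\rceil$ and $Z=(4n_0)^{\lceil1/\eps\rceil}$, respectively, proves the hardness statements of Theorem~\ref{thm:main}.

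\section{Slightly Faster Firefighters}\label{sec:speed}

A \emph{labeling instance} is a rooted tree in which each node has at most two children and a list of \emph{configurations}. A configuration gives a label to each edge at its node, and has a rational profit and a cost vector in $\mathbb{Q}_{\ge0}^d$. A \emph{solution} chooses one configuration per node so that adjacent nodes give the same label to their common edge. Profits and costs add up over the nodes.

\begin{lemma}\label{lem:label}
Let $\eps\in(0,1/2]$. Consider a labeling instance of size $N$ that has a solution of cost at most $1$ in every coordinate. In time $(1/\eps)^{O(d)}N^{O(1)}$ one can find a solution of cost at most $1+\eps$ in every coordinate, whose profit is at least that of every such solution.
\end{lemma}

We apply the lemma first and prove it in Section~\ref{sec:label}. Fix integers $t_0,\beta\ge0$, times $t_1,\dots,t_d$ and budgets $B_1,\dots,B_d>0$. Call a schedule \emph{$\alpha$-admissible} if
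\[
L_p(t)\le t+\beta\quad(t\le t_0)\qquad\text{and}\qquad L_p(t_j)\le\alpha B_j\quad(1\le j\le d).
\]

\begin{lemma}\label{lem:search}
Let $G$ have treewidth at most $w$, and let $\eps\in(0,1/2]$. In time $n^{O(w)}2^{O(t_0+\beta)}(1/\eps)^{O(d)}$ one can find a $(1+\eps)$-admissible schedule, with all picks before time $n$, that saves at least as many terminals as any $1$-admissible schedule.
\end{lemma}
\begin{proof}
Picks at time $n$ or later have no effect, so we omit them. Compute a rooted binary tree decomposition of width at most $w$ with $O(n)$ nodes~\cite{ACP87}. Charge each vertex to the highest bag containing it.

A configuration of a bag specifies $p(v)\in\{1,\dots,n-1,\infty\}$ and $g(v)\in\{0,\dots,n-1,\infty\}$ for its vertices, subject to $p(s)=\infty$, $g(s)=0$ and~\eqref{eq:cert} inside the bag. An edge label records these values on the common vertices of the two bags. It also records, for each $t\le t_0$, how many vertices charged below the edge are picked at time $t$. Configurations add up these counts correctly, and the root checks that $L_p(t)\le t+\beta$ for $t\le t_0$. The counts sum to at most $t_0+\beta$, so there are at most $2^{2t_0+\beta}$ vectors of counts.

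The profit of a configuration is the number of terminals charged to its bag with $g(v)=\infty$. Its $j$-th cost is the number of vertices charged to its bag with $p(v)\le t_j$, divided by $B_j$. Now apply Lemma~\ref{lem:label} and Proposition~\ref{prop:cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $\delta=\eps/3$, $t_0=\beta=0$, $t_j=(1+\delta)^{j-1}$ and $B_j=bt_j$, where $d=O(\eps^{-1}\log n)$ is chosen so that $t_d\ge n$. Every strategy with $b$ picks per step is $1$-admissible. Apply Lemma~\ref{lem:search} with accuracy $\delta$. For $1\le t\le n$ there is a $j$ with $t\le t_j\le(1+\delta)t$, so the output satisfies $L_p(t)\le(1+\delta)^2bt\le(1+\eps)bt$. For \minff, try $b=1,2,\dots$ until the output saves all terminals. This happens for some $b\le b^*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:label}}\label{sec:label}

We keep a table of partial solutions for each part of the tree. We can afford only $O(\log(1/\eps))$ bits per coordinate to tell entries apart, and at that precision the rounding errors could accumulate. We therefore trim the tables in many different ways. The analysis chooses among these so that errors cancel in most coordinates, as in Blackwell's approachability theorem~\cite{Bla56}. The few remaining coordinates are tracked more precisely.

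Let $U=\lceil2N/\eps\rceil$ and round all costs down to multiples of $1/U$. This changes the cost of a solution by at most $\eps/2$ per coordinate. For a partial solution $x$, let $c(x)$ be its rounded cost, and call $m(x)=\|c(x)\|_1/d$ its \emph{mass}. We only consider partial solutions of mass at most $1$.

\head{Pieces} Let $T_u$ be the subtree rooted at $u$. A \emph{piece} is a single node, a set $T_u$, or a set $T_u\setminus T_v$ with $v$ a proper descendant of $u$. There are $O(N^2)$ pieces, and each has at most three boundary edges. The following is a standard separator argument.

\begin{claim}\label{cl:split}
For any nonnegative node weights, a piece with at least two nodes can be partitioned into between two and seven pieces, each of which is a single node or has at most half of the weight.
\end{claim}
\begin{proof}
Split a piece $T_u$ at a weighted centroid $z$ into $T_u\setminus T_z$, $\{z\}$ and the subtrees at the children of $z$. This gives at most four parts. For a piece $T_u\setminus T_v$, let $z$ be the lowest node on the path from $u$ to the parent of $v$ such that $T_u\setminus T_z$ has at most half of the weight. Let $z'$ be the child of $z$ towards $v$. Then $T_{z'}\setminus T_v$ also has at most half of the weight. Take these two sets and $\{z\}$, and split the subtree at the other child of $z$ as before. Omit empty parts.
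\end{proof}

\head{Filters} Set $H=\lfloor\log(dU)\rfloor+1$ and
\[
a_0=20+\lceil\log(1/\eps)\rceil,\quad a_{\ell+1}=20a_\ell,\quad \delta_\ell=2^{-a_\ell},\quad q_0=1,\quad q_{\ell+1}=\delta_\ell^{1/4}.
\]
Let $k\ge1$ be the first index with $q_kd<1$. Let $\Lambda_\ell$ be the set of vectors in $[-1,1]^d$ with at most $q_\ell d$ nonzero entries, all multiples of $\delta_\ell^{10}$.

A \emph{filter of order $\ell$}, for $0\le\ell\le k$, is a tuple $(Q,\lambda_0,\dots,\lambda_{\ell-1})$ with $Q\subseteq[d]$, $|Q|\le q_\ell d$ and $\lambda_i\in\Lambda_i$. For $\ell=0$ we require $Q=[d]$. Under this filter, the \emph{signature} of a partial solution with cost $c$ and mass $m$ consists of $m$ and, if $m>0$, the integers
\begin{equation}\label{eq:sig}
\Big\lfloor\frac{c_j}{m}\Big\rfloor\ \ (j\in[d]),\qquad
\Big\lfloor\frac{c_j}{\delta_{\ell+1}m}\Big\rfloor\ \ (j\in Q),\qquad
\Big\lfloor\frac{H\,\lambda_i\cdot c}{\delta_k\,d\,m}\Big\rfloor\ \ (i<\ell).
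\end{equation}

\begin{claim}\label{cl:count}
There are $(1/\eps)^{O(d)}N^{O(1)}$ pairs consisting of a filter and a signature.
\end{claim}
\begin{proof}
A set of size at most $M$ has at most $(eM/y)^y$ subsets of size at most $y$, for real $0<y\le M$. So there are $2^{O(q_\ell a_\ell d)}$ choices of $Q$, and $|\Lambda_i|\le2^{O(q_ia_id)}$. Since $\sum_iq_ia_i=O(a_0)$, there are $(1/\eps)^{O(d)}$ filters.

The mass takes at most $dU+1$ values. The first list in~\eqref{eq:sig} has sum at most $d$, so it takes at most $4^d$ values. The second has length at most $q_\ell d$ and sum at most $d/\delta_{\ell+1}$, so it takes $2^{O(q_\ell a_\ell d)}$ values. The third takes at most $(3H/\delta_k)^k\le e^H(3k/\delta_k)^k$ values, and $e^H=(dU)^{O(1)}$. If $k=1$, the last factor is $(1/\eps)^{O(1)}$. If $k\ge2$, then $q_{k-1}d\ge1$ gives $k\le a_k\le1600\log d$, so the last factor is $2^{O(\log^2d)}$.
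\end{proof}

\head{Algorithm} The table of a single node is its list of configurations. We process the other pieces by increasing size. For a piece $P$, consider all partitions of $P$ into two to seven pieces, and all consistent unions of one table entry from each part. Call these unions \emph{candidates}. For each labeling of the boundary of $P$, each filter and each signature, store a most profitable candidate with these data, if there is one. Finally, output the most profitable entry for the whole tree whose original cost is at most $1+\eps$ in every coordinate. Claim~\ref{cl:count} gives the running time.

\head{Analysis} Let $x^*$ be a most profitable solution of original cost at most $1$ in every coordinate. Write $x^*_P$ for its restriction to $P$, and $m(P)=m(x^*_P)$. Apply Claim~\ref{cl:split} recursively with these masses, starting from the whole tree. This gives a hierarchy of pieces. Call a piece of the hierarchy \emph{inner} if it has at least two nodes.

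At depth $i$ of the hierarchy there are at most $7^i$ pieces, and each inner one has mass at most $2^{-i}$. Let $\mu(P)$ be the sum of the masses of the inner pieces at or below $P$. Positive masses are at least $1/(dU)$, so $\mu(P)\le Hm(P)$.

A table entry $x$ for $P$ is \emph{faithful} if it has the same boundary labels and mass as $x^*_P$, and at least the same profit. Its \emph{error} is $e=c(x)-c(x^*_P)$. Since costs are nonnegative,
\begin{equation}\label{eq:l1}
\|e\|_1\le2d\,m(P).
\end{equation}
For a single node we always use the entry $x^*_P$, which has no error.

Given faithful entries for the children of an inner piece $P$, their union is a candidate. For any filter, the table of $P$ therefore has a faithful entry with the same signature as this union. We call the passage to this entry a \emph{merge}. By~\eqref{eq:sig}, a merge with a filter of order $\ell$ changes
\begin{equation}\label{eq:merge}
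\begin{aligned}
&\text{each $c_j$ by at most $m(P)$,}\qquad\text{each $c_j$ with $j\in Q$ by at most $\delta_{\ell+1}m(P)$,}\\
&\text{and each $\lambda_i\cdot c$ by at most $\delta_kd\,m(P)/H$.}
\end{aligned}
\end{equation}

\begin{claim}\label{cl:main}
Let $(Q,\lambda_0,\dots,\lambda_{\ell-1})$ be a filter of order $\ell$. Let $P$ be an inner piece at depth $a_\ell$ if $\ell\ge1$, and at depth $0$ if $\ell=0$. Put $\theta_j=\delta_\ell^4$ for $j\in Q$ and $\theta_j=\delta_\ell^{1/2}$ for $j\notin Q$. Then $P$ has a faithful entry whose error satisfies
\[
|e_j|\le\theta_j\quad(j\in[d])\qquad\text{and}\qquad|\lambda_i\cdot e|\le\delta_kd\,\mu(P)/H\quad(i<\ell).
\]
\end{claim}
\begin{proof}
We use downward induction on $\ell$. For $\ell=k$, merge at all inner pieces at or below $P$, bottom-up, with the given filter. The second bound follows from~\eqref{eq:merge}. The set $Q$ is empty, and $\delta_k^{1/2}\le q_k/2<1/(2d)$. So~\eqref{eq:l1} gives $|e_j|\le2d\delta_k\le\delta_k^{1/2}$.

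Let $\ell<k$ and write $\delta=\delta_\ell\le2^{-20}$. Let $P_1,\dots,P_r$ be the inner pieces at depth $a_{\ell+1}$ below $P$. Then $r\le7^{a_{\ell+1}}\le\delta^{-60}$. We choose faithful entries for them one at a time. Let $e^t$ be the error at $P_t$, and let $E^t=e^1+\dots+e^t$, with $E^0=0$. We maintain
\begin{equation}\label{eq:inv}
|E^t_j|\le\frac{\theta_j}4+\delta^{10}+t\delta^{80}\le\frac{\theta_j}2\quad(j\in[d]),
\qquad
\sum_{j\in Q}(E^t_j)^2\le8\delta^{10}d\sum_{i\le t}m(P_i).
\end{equation}

Suppose that this holds for $t-1$. Let $Q'=\{j:|E^{t-1}_j|>\theta_j/4\}$. By the second invariant, $|Q'\cap Q|\le128\delta^2d$. If $\ell=0$, then $Q'\setminus Q$ is empty. Otherwise $m(P)\le\delta$, so $\|E^{t-1}\|_1\le2d\delta$ by~\eqref{eq:l1}, and $|Q'\setminus Q|\le8\delta^{1/2}d$. In both cases $|Q'|\le\delta^{1/4}d=q_{\ell+1}d$.

Obtain $\lambda_\ell\in\Lambda_\ell$ from $E^{t-1}$ by setting the entries outside $Q$ to zero and rounding the others towards zero to multiples of $\delta^{10}$. Apply the induction hypothesis to $P_t$ and the filter $(Q',\lambda_0,\dots,\lambda_\ell)$. We get an entry with
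\[
\|e^t\|_\infty\le\delta^{10},\qquad|e^t_j|\le\delta^{80}\ \ (j\in Q'),\qquad|\lambda_\ell\cdot e^t|\le\delta^{10}d\,m(P_t).
\]
The first invariant follows by considering $j\in Q'$ and $j\notin Q'$ separately. The sum in the second invariant grows by
\[
\sum_{j\in Q}\big(2E^{t-1}_je^t_j+(e^t_j)^2\big)\le2\lambda_\ell\cdot e^t+3\delta^{10}\|e^t\|_1\le8\delta^{10}d\,m(P_t),
\]
where we used~\eqref{eq:l1}. So~\eqref{eq:inv} holds for $t$.

Now merge bottom-up at the remaining inner pieces at or below $P$, using the filter given in the claim. Their masses sum to at most $a_{\ell+1}m(P)$. By~\eqref{eq:merge}, this adds at most $a_{\ell+1}\delta^{20}\le\delta^4/2$ to the error in a coordinate of $Q$. A coordinate outside $Q$ exists only if $\ell\ge1$, and its added error is at most $20a_\ell\delta\le\delta^{1/2}/2$. Together with~\eqref{eq:inv}, this gives $|e_j|\le\theta_j$. For $i<\ell$, the bounds on $|\lambda_i\cdot e^t|$ from the induction hypothesis and the bounds~\eqref{eq:merge} for these last merges add up to $\delta_kd\,\mu(P)/H$.
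\end{proof}

The lemma is trivial for a one-node tree. Otherwise, Claim~\ref{cl:main} with $\ell=0$ gives a faithful entry for the whole tree with error at most $\delta_0^4\le\eps/2$ in every coordinate. Its original cost is at most $1+\eps$ in every coordinate, which proves Lemma~\ref{lem:label}.

\section{Algorithms for \maxff}\label{sec:max}

We now remove the extra speed. A schedule has \emph{overdraft $\beta$} if $L_p(t)\le t+\beta$ for all $t$. Such a schedule can be carried out with $\beta$ additional picks in the first step. A schedule has \emph{surplus $h$ from time $T$} if $L_p(t)\le t-h$ for all $t\ge T$.

\begin{lemma}\label{lem:surplus}
\begin{enumerate}
\item[(a)] For all $w\ge2$ and $\eps\in(0,1)$ there is an integer $c$ with the following property. On every graph of treewidth at most $w$, and for every integer $h\ge1$, some schedule of value at least $(1-\eps)\opt$ has overdraft $w-2$ and surplus $h$ from time $ch$.
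\item[(b)] There is an absolute constant $\gamma_0>0$ with the following property. On every graph of treewidth at most $3$, and for every integer $h\ge1$, some feasible schedule of value at least $\gamma_0\opt$ has surplus $h$ from time $169h$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:surplus}. The next lemma turns a logarithmic surplus into a linear one.

\begin{lemma}\label{lem:grow}
Let $G$ have treewidth at most $w$, and let $\eps\in(0,1/2)$. Let $p$ have overdraft $\beta\ge0$ and surplus $h\ge1+(w+1)(d+1)/\eps$ from an integer time $T$, and let $t_1,\dots,t_d>T$. Then some schedule $p'$ with overdraft $\beta$ satisfies $\val(p')\ge(1-2\eps)\val(p)$ and $L_{p'}(t_j)\le(1-\eps)t_j+T$ for all $j$.
\end{lemma}
\begin{proof}
In a rooted tree decomposition, repeatedly take a lowest bag whose subtree contains more than $\eps\val(p)/(d+1)$ undeleted vertices of $S_p$, and delete all vertices of that subtree. At most $(d+1)/\eps$ bags are taken. Let $X$ be their union together with $s$. Then $|X|\le h$, and each component $C$ of $G-X$ has $n_0(C):=|C\cap S_p|\le\eps\val(p)/(d+1)$.

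For $j\ge1$, let $n_j(C)$ be the number of picks in $C$ at times in $(T,t_j]$. The polytope
\[
0\le z_C\le1,\qquad\sum_Cz_Cn_j(C)=\eps\sum_Cn_j(C)\quad(0\le j\le d)
\]
contains $z\equiv\eps$. An extreme point $z$ has at most $d+1$ fractional entries. Let $A$ be the union of the components with $z_C>0$. Then $|A\cap S_p|\le2\eps\val(p)$.

Cancel all picks in $A$ after time $T$, and pick every vertex of $X\setminus\{s\}$ at time $T+1$ unless it is picked earlier. By Lemma~\ref{lem:abandon}, the new schedule $p'$ saves $S_p\setminus A$. Its load is unchanged before time $T+1$, and is at most $L_p(t)+h\le t$ from then on. Finally,
\[
L_{p'}(t_j)\le L_p(T)+|X|+(1-\eps)\sum_Cn_j(C)\le T+(1-\eps)t_j.\qedhere
\]
\end{proof}

\head{Algorithm} Let $\eps\le1/4$. For Theorem~\ref{thm:bonus}, let $\beta=w-2$ and take $c$ from Lemma~\ref{lem:surplus}(a). For Theorem~\ref{thm:main}(ii), let $w=3$, $\beta=0$, $c=169$ and $\eps=1/4$. Put
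\begin{gather*}
\delta=\eps/4,\qquad d=\lceil\log_{1+\delta}n\rceil,\qquad h=1+\lceil(w+1)(d+1)/\eps\rceil,\\
t_0=\lceil2ch/\eps\rceil,\qquad t_j=(1+\delta)^jt_0,\qquad B_j=(1-2\delta)t_j.
\end{gather*}
Run the algorithm of Lemma~\ref{lem:search} with accuracy $\delta$, treating all vertices as terminals.

\head{Analysis} For fixed $w$ and $\eps$, both $d$ and $t_0$ are $O(\log n)$, so the running time is polynomial. The output $p$ has $L_p(t)\le t+\beta$ for $t\le t_0$. For $t_{j-1}<t\le t_j$ it has
\[
L_p(t)\le(1+\delta)^2(1-2\delta)\,t_{j-1}\le t.
\]
It makes no picks after $t_d\ge n$, so it has overdraft $\beta$.

Apply Lemma~\ref{lem:grow} with $T=ch$ to the schedule from Lemma~\ref{lem:surplus}. The result is $1$-admissible, because $T\le\eps t_j/2$. Hence the output has value at least $(1-3\eps)\opt$ in the first case and $\gamma_0\opt/2$ in the second. After rescaling $\eps$, this proves Theorem~\ref{thm:bonus} and the algorithmic parts of Theorem~\ref{thm:main}.

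\subsection{Proof of Lemma~\ref{lem:surplus}}\label{sec:surplus}

The difficulty is to get started. A cancelled pick can release the fire at once, while sealing off a region takes several picks. We need a region whose boundary has only a few urgent vertices. These form the set $Y$ in the next lemma, which is proved in Section~\ref{sec:isolate}.

\begin{lemma}\label{lem:isolate}
For all integers $w,R\ge1$ and all $\eta\in(0,1)$ there is $\gamma_0\in(0,1)$ with the following property. Let $G$ have treewidth at most $w$, and let $F,W\subseteq V$ with $|F|\ge1/\gamma_0$. Then there are $\gamma\in[\gamma_0,1]$ and sets $K\subseteq A\subseteq V\setminus\{s\}$ and $Y\subseteq V\setminus A$ such that:
\begin{enumerate}
\item[(i)] $|K\cap F|\ge\gamma|F|$ and $|A\cap W|\le\eta|W|$;
\item[(ii)] $|N(A)|\le2w$, $|N(K)\cup Y|\le2w$ and $|Y|\le w$; moreover, if $|Y|=w$, then $Y=N(A)$;
\item[(iii)] every path in $G-Y$ from $K\cup N(K)$ to $V\setminus A$ has at least $R/\gamma$ edges.
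\end{enumerate}
\end{lemma}

Fix an optimal plain schedule $p$ with picks $u_1,\dots,u_m$. Whenever we add a pick below, a vertex that was already picked earlier keeps its earlier time.

\head{Part (a)} Take $\gamma_0$ from Lemma~\ref{lem:isolate} for $\eta=\eps$ and $R=8w$. Let $c=\lceil8w/\gamma_0\rceil+1$ and $M=(c-1)h$. If $m<M$, then $p$ itself has surplus $h$ from time $ch$. Otherwise apply the lemma with $F=\{u_1,\dots,u_M\}$ and $W=S_p$.

Let $k=|K\cap F|\ge\gamma M\ge8wh$. List the picks of $K\cap F$ in order of time, and form $\lfloor k/(4w)\rfloor\ge k/(8w)$ groups of $2w$ consecutive picks from the first half of the list. The groups occupy disjoint time intervals in $[1,M]$. So one of them starts at some time $t$ and ends by time $t'=t+\lceil8w/\gamma\rceil$. Let $D=\{u_i\in K\cap F:i\ge t\}$. Then $|D|\ge k/2\ge h+2w$.

Cancel the picks of $D$. With $y^*$ as in Lemma~\ref{lem:abandon}, pick each $y\in N(A)\setminus\{y^*\}$ at time $t+1$ if $y\in Y$, and at time $t'$ otherwise. Note that $y^*=s$ if $s\in N(A)$. All deadlines are at least $t+1$, and by~(iii) the deadlines outside $Y$ are at least $t'$. So the new schedule saves $S_p\setminus A$, which has size at least $(1-\eps)\opt$.

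By~(ii), at most $w-1$ picks are added at time $t+1$, and the pick at time $t$ is cancelled. So the load is at most $\tau+w-2$ at every time $\tau<t'$. At most $2w$ picks are added in total, and at least $2w$ are cancelled by time $t'$. So the load is at most $\tau$ for $\tau\ge t'$. For $\tau\ge M$ it is at most $\tau-|D|+2w\le\tau-h$. \qed

\head{Part (b)} Here we keep the set $K$ and abandon almost everything else. Take $\gamma_0$ from Lemma~\ref{lem:isolate} for $w=3$, $\eta=1/24$ and $R=6$. Let $M=168h$. If $\opt<1/\gamma_0$, a single pick at time $1$ suffices. If $m<M$, then $p$ suffices. Otherwise apply the lemma with $F=S_p$ and $W=\{u_1,\dots,u_M\}$. Let
\[
A'=V\setminus\big(K\cup N(K)\cup Y\cup\{s\}\big),\qquad\text{so that}\qquad N(A')\subseteq N(K)\cup Y\cup\{s\}.
\]

Call a pick in $W$ \emph{outer} if it is not in $A\cup Y$. By~(iii), $N(K)\subseteq A\cup Y$, so outer picks lie in $A'$. At most $7h+3$ picks in $W$ are not outer. Divide the times $1,\dots,84h$ into $14h$ windows of six consecutive times. At least $7h-3\ge4$ windows contain only outer picks.

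Consider such a window, starting at time $t$. Let $D$ be the set of outer picks at times $t,\dots,M$, so that $|D|\ge77h-3\ge h+6$. Cancel $D$, pick $Y\setminus\{s\}$ at time $t+1$, and pick $N(K)\setminus(Y\cup\{s\})$ at time $t+6$. By~(iii) and Lemma~\ref{lem:abandon}, applied to $A'$, the new schedule saves $K\cap S_p$. This set has size at least $\gamma_0\opt$.

At most six picks are added, so the surplus is $h$ from time $M$. The picks at times $t,\dots,t+5$ are all cancelled. Hence the only integer time at which feasibility can fail is $t+1$. It fails by at most one pick, and only if $|Y|=3$. We can repair this in each of the following cases.
\begin{itemize}
\item Some $y\in Y$ has $f_p(y)\le t+1$. Then Lemma~\ref{lem:abandon} needs no new pick at $y$.
\item Some $y\in Y$ is not adjacent to $u_t$. Then $y$ has no deadline before $t+2$, and we pick it at time $t+2$ instead.
\item Every neighbor $v$ of $u_t$ has $f_p(v)\ge t$. Postpone $u_t$ to time $t+1$ in $p$. This loses no saved vertex, since $f_p$ is still a certificate. Apply Lemma~\ref{lem:abandon} to this schedule instead of $p$. All deadlines are now at least $t+2$, so the picks in $Y$ can wait until time $t+2$.
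\end{itemize}

Suppose that $|Y|=3$ and that none of these cases occurs in any of four such windows. Let $t^*$ be the latest of their starting times, and let $B=\{v:f_p(v)<t^*\}$. The set $B$ is connected. It avoids $Y$, since the first case fails for $t^*$. It also avoids the four vertices $u_t$ that start the windows, since they are saved. Each of these four vertices is adjacent to all of $Y$ and has a neighbor in $B$. Contracting $B$ gives a $K_{4,4}$ minor. This is impossible, because $K_{4,4}$ has treewidth $4$. \qed

\subsection{Proof of Lemma~\ref{lem:isolate}}\label{sec:isolate}

Take a tree decomposition of width at most $w$ with root bag $\{s\}$, subdivided so that each bag introduces at most one vertex missing from its parent. Define a tree on $V$, rooted at $s$, in which the parent of $v$ is the last vertex introduced above the bag that introduces $v$. Let $T_v$ be its subtree at $v$, and let $Z_v=N(T_v)$. The vertices of $Z_v$ are proper ancestors of $v$ and lie in the bag that introduces $v$. So $|Z_v|\le w$, and $Z_u\subseteq Z_v\cup\{v\}$ for each child $u$ of $v$.

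Define
\[
x_0=\frac{\eta}{16\lceil1/\eta\rceil},\quad r_i=3\Big\lceil\frac{12R}{x_i}\Big\rceil+3,\quad x_{i+1}=\frac{x_i}{2r_i},\quad\theta=\frac{x_w}{12},\quad\gamma_0=\frac{\theta}{1+2^{w+1}+2/\eta}.
\]
The \emph{density} of a set is the fraction of $F$ that it contains. Since $|F|\ge1/\gamma_0$, a single vertex has density at most $\gamma_0$, and each $Z_v$ has density at most $\theta$.

\head{Bundles} A \emph{bundle} is a union of subtrees $T_u$, rooted at children of one vertex and all with the same set $Z_u$, that contains at most $\eta|W|$ vertices of $W$. If some bundle has density at least $\gamma_0$, take it as both $K$ and $A$, with $Y=N(A)$ and $\gamma=\gamma_0$. Property~(iii) holds because there are no such paths. So assume that all bundles have density below $\gamma_0$.

Call $v$ \emph{heavy} if $v=s$ or $|T_v\cap W|>\eta|W|/2$. The \emph{slice} of a heavy vertex $v$ consists of $v$ and the subtrees at its children that are not heavy. The slices partition $V$. These children have at most $2^{w+1}$ different sets $Z_u$, so their subtrees can be packed greedily into at most $2^{w+1}+2/\eta$ bundles. Hence each slice has density at most $\theta$.

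\head{Stretches} A heavy vertex is \emph{ordinary} if it is not $s$ and has exactly one heavy child. A \emph{stretch} $(a,b)$ is a set $T_a\setminus T_b$, where $b$ is a heavy proper descendant of $a$ and all vertices on the path from $a$ to the parent of $b$ are ordinary. A stretch is a union of consecutive slices. So if $\theta\le x/(2r)$, a stretch of density at least $x$ can be cut greedily into $r$ stretches, each of density at least $x/(2r)$.

The heavy vertices form a tree with at most $2/\eta$ leaves. Thus at most $4/\eta$ of them are not ordinary, and their slices have total density at most $4\theta/\eta\le1/2$. The other slices form at most $4/\eta$ stretches, one of which has density at least $\eta/8$. Cut it into $\lceil1/\eta\rceil$ stretches of density at least $x_0$. One of these, say $J$, contains at most $\eta|W|$ vertices of $W$.

Choose the largest $i\in\{0,\dots,w\}$ for which some stretch $(a,b)$ inside $J$ has density at least $x_i$ and $|Z_a\cap Z_b|\ge i$. Fix such a stretch. For any stretch $(u,v)$, write $I(u,v)=T_u\setminus(T_v\cup Z_v)$, and note that $N(I(u,v))\subseteq Z_u\cup Z_v$. Let $A=I(a,b)$.

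If $i=w$, then $Z_a=Z_b$. In this case we take $K=A$, $Y=N(A)$ and $\gamma=x_w-\theta$.

Suppose that $i<w$. Let $Y=Z_a\cap Z_b$ and $r=r_i$. Cut $(a,b)$ into $r$ stretches of density at least $x_{i+1}$, at vertices $a=c_0,c_1,\dots,c_r=b$. For each $j$ we have $Z_b\subseteq T_{c_j}\cup Z_{c_j}$, and hence $Y\subseteq Z_{c_j}$. The maximality of $i$ now gives
\begin{equation}\label{eq:persist}
|Y|=i\qquad\text{and}\qquad Z_{c_{j-1}}\cap Z_{c_j}=Y\quad(1\le j\le r).
\end{equation}
Let $K=I(c_{r/3},c_{2r/3})$. It is contained in $A$, and its density is at least $(r/3)x_{i+1}-\theta\ge x_i/12$. With $\gamma=x_i/12$, properties~(i) and~(ii) hold.

For~(iii), define the \emph{level} of $v$ as the largest $j$ with $v\in T_{c_j}$, or $-1$ if there is none. If a vertex of level at most $j-2$ has a neighbor of level $j$, it lies in $Z_{c_{j-1}}\cap Z_{c_j}$. So by~\eqref{eq:persist}, the level changes by at most one along each edge of $G-Y$. In $G-Y$, the vertices of $K\cup N(K)$ therefore have levels between $r/3-1$ and $2r/3$, and the vertices outside $A$ have level $-1$ or at least $r-1$. A path between these two sets has at least $r/3-1\ge R/\gamma$ edges. \qed

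\section{Conclusion and Open Problems}

Unless $\mathrm P=\mathrm{NP}$, \maxff{} on graphs of treewidth at most $w$ has a PTAS exactly when $w\le2$, and a constant-factor approximation exactly when $w\le3$. The best ratio for \minff{} is $2$ for every fixed $w\ge1$.

The best ratio for \maxff{} at treewidth three remains open, and our constant is far from $6/7$. It would also be interesting to locate the two thresholds when $b\ge2$ picks are allowed per step, and to decide whether the $w-2$ additional picks in Theorem~\ref{thm:bonus} are necessary for $w\ge4$. Finally, our hard instances are not planar in general, so they leave open whether \maxff{} has a constant-factor approximation on planar graphs.

\end{document}
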